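# The symbolic depth function of an edge ideal need not be non-increasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura, Terai and Yassemi asked whether $\operatorname{depth} S/I(G)^{(s)}$ is a non-increasing function of $s$ for every graph $G$. We show that it is not, over any field. For connected graphs, the depth can grow by an arbitrarily large factor in one step, and it can follow any prescribed finite pattern of low and high values.

## 1. Introduction

Let $G$ be a finite simple graph, let $\Bbbk$ be a field, and let $I(G)\subset S=\Bbbk[x_v:v\in V(G)]$ be the edge ideal. Put
$$d_G(s)=\operatorname{depth} S/I(G)^{(s)}.$$
Kimura, Terai and Yassemi [KTY, Problem 1.2] asked whether $d_G(s+1)\le d_G(s)$ always holds. The question was repeated by Nguyen and Trung [NT, Question 2.9] and stated as a conjecture by Muta and Terai [MT].

**Previous results.**

- Monotonicity holds for very well-covered graphs and for graphs with a leaf [KTY]. Muta and Terai [MT] proved it under further local conditions, such as the existence of two adjacent vertices of degree two. They also proved $d_G(s+k)\le d_G(s)$ when $G$ has a simplicial vertex of degree $k$.
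- For connected graphs, $d_G(s)=1$ implies $d_G(s+1)=1$ [HLT].
- For every squarefree monomial ideal, $\operatorname{depth}S/I^{(s')}\le\operatorname{depth}S/I^{(s)}$ whenever $i(s-1)<s'\le is$ for some $i\geq 1$ [NT].
- The symbolic depth function of a cover ideal is non-increasing [HKTT]. This fails for general squarefree monomial ideals [NT] and for complementary edge ideals [FMM]. Those examples are not edge ideals.
- For *ordinary* powers of edge ideals, Wang and Lu [WL] recently proved that the depth is always non-increasing.

We disprove the conjecture in a strong form. Write $\mathbb N=\{0,1,2,\dots\}$.

**Theorem 1.1.** *Let $\Gamma\subseteq\mathbb N$ contain $0$ and be closed under addition, and let $\ell,\rho$ be positive integers. There are a connected graph $G$ and positive integers $s_0,e$ such that, over every field and for all $1\le s\le s_0+\ell$,*
$$d_G(s)=e\quad\text{if } s-s_0\in\Gamma,\qquad d_G(s)>\rho e\quad\text{otherwise.}$$

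**Corollary 1.2.** *Let $k,\rho$ be positive integers.*

1. *There are a connected graph $G$ and an exponent $s$ with $d_G(s+j)>\rho\, d_G(s)$ for all $1\le j\le k$.*
2. *For every $A\subseteq\{1,\dots,k\}$, there are a connected graph $G$ and positive integers $s,e$ such that $d_G(s+j)=e$ for $j\in A$, and $d_G(s+j)>\rho e$ for $j\in\{1,\dots,k\}\setminus A$.*

*Proof.* For (1), take $\Gamma=\{0\}$ and $\ell=k$. For (2), take $\Gamma=\{0\}\cup(k+A)\cup\{j:j>2k\}$, $\ell=2k$ and $s=s_0+k$. ∎

Thus no inequality $d_G(s+k)\le d_G(s)$ with fixed $k$ holds for all graphs, even up to a constant factor. Also, $d_G$ can rise and fall arbitrarily many times. Our graphs are very large, and we do not determine the smallest counterexample.

**Method.** Like Muta [Mu], we study depth through associated radicals. He compares the depths of ordinary and symbolic powers by following an associated radical $\sqrt{I:x^a}$ as a few unit vectors are added to $a$. We build an associated radical of small depth that no change of $a$ can carry to the next exponent. We also use two constructions that appear in [Mu], expansion in the sense of [BH] and whiskering. Our whiskers are attached to sets of $\nu\ge 2$ vertices, because an ordinary whisker would force monotonicity.

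Section 3 constructs a family of $t$-element sets whose homology vanishes when a few members are removed. Section 4 realizes this family as the maximum independent sets of a graph $H$ that has very many independent sets of size $t-1$. Section 5 attaches the whiskers. A change of $a$ then either removes members of the family or admits many sets of size $t-1$, and both destroy the homology in low degrees. The only exceptions come from cliques that encode $\Gamma$.

## 2. Preliminaries

For a simplicial complex $X$, let $C(X)$ be its augmented chain complex over $\Bbbk$, with a face $U$ in degree $|U|$. Put
$$\eta(X)=\min\{i:H_i(C(X))\neq0\}=\min\{i:\widetilde H_{i-1}(X;\Bbbk)\ne0\}.$$
We call $X$ *acyclic* if $\eta(X)=\infty$. Cones and the void complex are acyclic, and $\eta$ is additive under joins. The link of a non-face is void.

We use the nerve theorem [Bj] and two standard facts about independence complexes.

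- **Folding** [En]. If $u\neq v$ and $N(u)\subseteq N(v)$, then $\operatorname{Ind}(G)\simeq\operatorname{Ind}(G-v)$. In particular, replacing vertices by nonempty classes of non-adjacent twins preserves the homotopy type.
- **Bipartite graphs** [NR]. If $G$ is bipartite with nonempty sides $V_1,V_2$, then $\operatorname{Ind}(G)$ is homotopy equivalent to the suspension of the complex of subsets of $V_1$ that have a common non-neighbor in $V_2$.

Let $V=V(G)$ and $a\in\mathbb N^V$, and write $a(U)=\sum_{v\in U}a_v$. Let $X_G(a,s)$ be the complex generated by the maximal independent sets $F$ with $a(V\setminus F)<s$. Let $G^{[h]}$ be obtained by replacing each vertex of $G$ by $h$ non-adjacent twins.

**Lemma 2.1.** *If $G$ has an edge, then*
$$\min\{d_{G^{[h]}}(s),h\}=\min_{a\in\mathbb N^V}\min\{\eta(X_G(a,s)),h\}.$$

*Proof.* We have $I(G)^{(s)}=\bigcap_F(x_v:v\notin F)^s$, where $F$ runs over the maximal independent sets. Hence $\sqrt{I(G)^{(s)}:x^a}$ is the Stanley–Reisner ideal of $X_G(a,s)$. By Hochster's formulas ([Ho]; see also [Mu, §4]), the depth of a monomial quotient is the least depth of the quotients by its associated radicals, and therefore
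$$d_G(s)=\min_a\ \min_{U\in X_G(a,s)}\bigl(|U|+\eta(\operatorname{lk}U)\bigr).$$

Apply this to $G^{[h]}$, whose maximal independent sets are the sets $F\times[h]$. If $0<|U|<h$, then some vertex of $U$ has a twin outside $U$, and this twin is a cone point of $\operatorname{lk}U$. For $U=\varnothing$, the facets of $X_{G^{[h]}}(a,s)$ have the same nerve as those of $X_G(\bar a,s)$, where $\bar a$ sums $a$ over twin classes. Every $\bar a\in\mathbb N^V$ occurs. ∎

**Lemma 2.2.** *Let $K$ be generated by sets $Z_1,\dots,Z_k$, each of size at least $\nu$. Let $\mathcal N$ be the complex of those $I\subseteq[k]$ for which the sets $Z_i$, $i\in I$, have at least $\nu$ common elements. If $\eta(\operatorname{lk}_KT)\ge h$ whenever $0<|T|<\nu$, then*
$$\min\{\eta(\mathcal N),h\}=\min\{\eta(K),h\}.$$

*Proof.* Let $K_i$ be the order complex of the poset of faces of size at least $i$. Then $K_1$ is the barycentric subdivision of $K$. Cover $K_\nu$ by the subcomplexes lying below the sets $Z_i$. Their nonempty intersections are cones, so $K_\nu\simeq\mathcal N$.

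The complex $K_i$ is obtained from $K_{i+1}$ by attaching a cone over the subdivision of $\operatorname{lk}_KT$ for each face $T$ of size $i$. Thus, for $1\le i<\nu$ and $j<h$,
$$H_j(K_i,K_{i+1})\cong\bigoplus_{|T|=i}\widetilde H_{j-1}(\operatorname{lk}_KT)=0.$$
The long exact sequences give $\widetilde H_{j-1}(K_\nu)\cong\widetilde H_{j-1}(K_1)$ for $j<h$. ∎

### Parameters

Fix $\Gamma,\ell,\rho$. Choose the following, in order:

- $\nu=\binom{10\ell}{10}+1$;
- an integer $\beta\ge\ell+\nu$ with $\beta\equiv3\pmod4$;
- a power of two $p>10(\nu+\beta+\beta^2\nu)$;
- a tournament $\mathcal T$, with $\tau$ vertices, in which any set of at most $\beta$ vertices is beaten by a single other vertex (such tournaments exist by [Er]);
- $D=12\beta\binom{\beta+1}{2}$.

Finally, let $L$ be a power of two that is sufficiently large in terms of all these constants. Set
$$\mu=L^\beta,\quad t=\mu^9/p,\quad q=4\tau D\mu,\quad r=10\mu q,\quad h=\rho r,\quad m=(\nu\beta+4)h.$$
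Note that $m=O(\mu^2)$ as $L\to\infty$.

## 3. A hypergraph with fragile homology

Let $R$ be the bipartite graph with sides $V_1=[p]\times[p]$ and $V_2=[p]^p$, in which $(i,j)$ is adjacent to $y$ exactly when $y_i=j$. Replace each vertex of $V_1$ by $\mu/p^2$ twins and each vertex of $V_2$ by $\mu/p^p$ twins. The resulting graph $R_\mu$ has $\mu$ vertices on each side and is $(\mu/p)$-regular. Each twin class has at least $p$ vertices.

**Lemma 3.1.** *We have $\operatorname{Ind}(R_\mu)\simeq S^{p(p-1)}$. If $J\subseteq V(R_\mu)$ and $0<|J|<p$, then $\operatorname{Ind}(R_\mu-N[J])$ is contractible.*

*Proof.* A subset of $V_1$ has a common non-neighbor in $V_2$ exactly when it contains no full row $\{i\}\times[p]$. These subsets form a join of $p$ spheres $S^{p-2}$. This gives the first assertion.

Suppose that some $v\in J$ has no neighbor in $J$. Then a twin of $v$ outside $J$ is an isolated vertex of $R_\mu-N[J]$, and we are done.

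Otherwise $N[J]$ is the union of the open neighborhoods of the vertices of $J$. By folding, it suffices to treat $R'=R-N[\bar J]$, where $\bar J$ is the image of $J$ in $R$. The set $\bar J$ meets both sides, and $R'$ consists of the vertices with no neighbor in $\bar J$.

Choose a row $i$ that misses $\bar J$. Choose $j$ different from $y_i$ for all $y\in\bar J\cap V_2$, and let $j'=y_i$ for one such $y$. Then $(i,j)\in R'$ and $(i,j')\notin R'$. Suppose that $z\in V_2$ lies in $R'$ and has $z_i=j$. Changing this coordinate to $j'$ gives a vertex $z'\in R'$ with $N_{R'}(z')\subseteq N_{R'}(z)$. We may therefore fold away all such $z$. After this, $(i,j)$ is isolated. ∎

We call the vertices of a hypergraph *points* and its edges *blocks*. Let $\mathcal E_0=R_\mu$. For $1\le i\le8$, let $\mathcal E_i$ have $\mu$ new points, with the singletons as blocks. A *sheet* is the $10$-uniform hypergraph whose blocks are the sets $b_0\cup\dots\cup b_8$, where $b_i$ is a block of $\mathcal E_i$.

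Let $\mathcal E$ be the disjoint union of $q$ sheets, with point set $P$ and block set $B$. Then $|P|=r$, and each sheet has $\mu t$ blocks. The *star* of a point $v$ is
$$A_v=\{b\in B:v\in b\}.$$
Every star has exactly $t$ elements, and two distinct points lie in at most $\mu^8$ common blocks. Put
$$e=q(10\mu-p^2+p-9)-1,$$
so that $0<e<r$.

Suppose that $J\subseteq P$, and that $T\subseteq B$ consists of blocks contained in $J$. Let $K(T,J)$ be the complex generated by the sets $(B\setminus T)\setminus A_v$ with $v\in P\setminus J$.

**Proposition 3.2.** *Over every field, $\eta(K(\varnothing,\varnothing))=e$, and $K(T,J)$ is acyclic whenever $0<|J|<p$.*

*Proof.* A block contained in $J$ but not belonging to $T$ is a cone point. So assume that $T$ consists of all blocks contained in $J$.

For a hypergraph $\mathcal F$ with point set $P'$, and for $J\subsetneq P'$, define
$$\mathcal N(\mathcal F,J)=\{I\subseteq P'\setminus J:\text{ some block }b\not\subseteq J\text{ is disjoint from }I\},$$
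$$M(\mathcal F,J)=C(2^{P'\setminus J})/C(\mathcal N(\mathcal F,J)).$$
The homology of $M(\mathcal F,J)$ is that of $C(\mathcal N(\mathcal F,J))$, shifted up by one. By the nerve theorem, $K(T,J)\simeq\mathcal N(\mathcal E,J)$.

A basis of $M(\mathcal F,J)$ consists of the sets $I\subseteq P'\setminus J$ that meet every block not contained in $J$. Hence $M$ takes disjoint unions of hypergraphs to tensor products.

For $\mathcal F=\mathcal E_0$, the complements in $P'\setminus J$ of these basis sets are exactly the independent sets of $R_\mu-N[J]$. Thus $M(\mathcal E_0,J)$ is a shifted dual of $C(\operatorname{Ind}(R_\mu-N[J]))$. By Lemma 3.1, it is acyclic for $0<|J|<p$. For $J=\varnothing$, its homology is one-dimensional and lies in degree $2\mu-p(p-1)-1$.

Now let $\mathcal F$ be one sheet. Then $\mathcal N(\mathcal F,\varnothing)$ is the join of $\mathcal N(\mathcal E_0,\varnothing)$ and eight spheres $S^{\mu-2}$. So $\eta(\mathcal N(\mathcal F,\varnothing))=10\mu-p^2+p-10$. Taking the tensor product of the complexes $M$ over all $q$ sheets gives $\eta(K(\varnothing,\varnothing))=e$.

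It remains to prove acyclicity for one sheet and $0<|J|<p$. Write $J=J_0\sqcup\dots\sqcup J_8$ according to the factors.

*Case 1: $J$ contains a block.* A set $I=I_0\sqcup\dots\sqcup I_8$ belongs to $\mathcal N(\mathcal F,J)$ if and only if $I_i\in\mathcal N(\mathcal E_i,J_i)$ for some $i$. Indeed, a witnessing block in one factor can be completed using blocks inside $J$ in the other factors, and the converse is immediate. Therefore $M(\mathcal F,J)=\bigotimes_iM(\mathcal E_i,J_i)$. The factor $i=0$ is acyclic because $J_0\ne\varnothing$.

*Case 2: $J$ contains no block.* Then $\mathcal N(\mathcal F,J)$ is a join. Its $i$th factor consists of the sets of points of $\mathcal E_i$ outside $J_i$ that miss some block of $\mathcal E_i$. If some $J_i$ contains a block of $\mathcal E_i$, this factor is a nonempty simplex. Otherwise $J=J_0$, and the zeroth factor is the acyclic complex $\mathcal N(\mathcal E_0,J_0)$. ∎

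## 4. Realizing the stars as maximum independent sets

**Proposition 4.1.** *There is a graph $H$ on the vertex set $B$ with the following properties.*

- **(H1)** *The independent sets of size at least $t$ are exactly the stars.*
- **(H2)** *Any set of at most $\beta+1$ vertices has at least $\nu$ common neighbors.*
- **(H3)** *Let $Y$ be independent with $|Y|\le\beta$, and let $Z\subseteq B\setminus Y$ with $|Z|\le m$. Then some independent set of size $t-1$ contains $Y$ and misses $Z$.*

The building block is a four-partite version of the shift graph. Alon [Al] observed that the maximum independent sets of the shift graph cannot all be met by a small set.

**Lemma 4.2.** *Let $N\ge4m^2(m+1)^2$ be a multiple of $4$. There is a four-partite graph $Q_N$, with parts of size $N$ and independence number $N$, in which every set of at most $m$ vertices is disjoint from some independent set of size $N$.*

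*Proof.* For $k\in\{2m,2m+2\}$, take the graph on $[4]\times[k]^2$ in which $(i,x,y)$ is joined to $(i',y,z)$ whenever $i\ne i'$. Call $x$ the tail and $y$ the head of $(i,x,y)$.

Consider an independent set. Suppose that $u$ elements of $[k]$ occur in it only as tails, and $v$ only as heads. An element that occurs in both roles occurs in only one of the four parts. Let $w_i$ count such elements for part $i$, and put $w=\sum w_i$. The independent set has size at most
$$\sum_{i=1}^4(u+w_i)(v+w_i)\le4uv+(u+v)w+w^2\le(u+v+w)^2\le k^2.$$

For $U\subset[k]$ with $|U|=k/2$, the set $[4]\times U\times([k]\setminus U)$ is independent of size $k^2$. We can choose $U$ to avoid any $m$ given tails.

Since $m^2$ and $(m+1)^2$ are coprime, $N$ is a non-negative integer combination of $(2m)^2$ and $(2m+2)^2$. Let $Q_N$ be the corresponding disjoint union of these graphs. ∎

Let $\mathbb F$ be the field with $L$ elements. The next lemma is a standard use of Reed–Solomon codes.

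**Lemma 4.3.** *There are maps $\varphi_1,\dots,\varphi_D:B\to\mathbb F$ such that:*

1. *each $\varphi_i$ takes every value exactly $t/L$ times on every star;*
2. *on any set of $\beta+1$ blocks, some $\varphi_i$ is injective.*

*Proof.* A block is specified by a sheet, an edge of $R_\mu$, and eight further points. There are $q\mu^2/p\le\mu^4$ choices for the first two items. Encode them injectively in $\mathbb F^{4\beta}$. Identify each of the eight further point sets with $\mathbb F^\beta$. This embeds $B$ in $\mathbb F^{12\beta}$.

Let $f_b$ be the polynomial of degree less than $12\beta$ whose coefficient vector encodes $b$. Choose distinct nonzero $\xi_1,\dots,\xi_D\in\mathbb F$, and put $\varphi_i(b)=f_b(\xi_i)$.

Within a star, some coefficient can be varied freely while the others are fixed. This proves (1). Two distinct polynomials agree at fewer than $12\beta$ of the $\xi_i$, so (2) follows from the choice of $D$. ∎

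*Proof of Proposition 4.1.* Write
$$t-1-\beta=N_1+\dots+N_D,$$
where each $N_i$ is a multiple of $4$ and $N_i\ge t/(2D)$. Lemma 4.2 applies to each $N_i$, because $t=\mu^9/p$ and $m^4=O(\mu^8)$.

Index the $q$ sheets by $(g,i,x,k)\in V(\mathcal T)\times[D]\times\mathbb F^\beta\times[4]$. The blocks in sheets with first index $g$ form *group $g$*. For each $(g,i,x)$, place a copy $O(g,i,x)$ of $Q_{N_i}$ in $B$, with its $k$th part inside one star of sheet $(g,i,x,k)$. We call these copies *gadgets*.

Declare distinct $b,b'\in B$ **non-adjacent** exactly in the following cases, up to interchanging $b$ and $b'$.

- **(a)** They lie in the same sheet and $b\cap b'\ne\varnothing$.
- **(b)** They lie in different sheets of one group $g$, with $b\in O(g,i,x)$ and $b'\in O(g,i',x')$. Moreover, either $i\neq i'$, or the two gadgets coincide and $b,b'$ are non-adjacent in that gadget.
- **(c)** We have $b\in O(g,i,x)$, the group of $b'$ is beaten by $g$, and $\varphi_i(b')$ is an entry of $x$.

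All stars are independent, and each gadget induces a copy of $Q_{N_i}$.

*Proof of (H1).* First, a family of pairwise intersecting blocks that lies in no star has at most $100\mu^8$ members. To see this, fix a member $b$, and for each $v\in b$ choose a member $b_v$ not containing $v$. Every member contains one of the at most $100$ pairs $\{v,v'\}$ with $v\in b$ and $v'\in b_v$.

Let $\sigma$ be independent, and let $\sigma_g$ be its part in group $g$. By (a) and (b), at least one of the following holds:

- $|\sigma_g|\le100\mu^8$;
- $\sigma_g$ lies in a star;
- $\sigma_g$ lies in a union of gadgets $O(g,i,x)$, at most one for each $i$.

In the last case, $|\sigma_g|\le t-1-\beta$ and $\sigma_g$ is covered by at most $4D$ stars. This proves (H1) for sets that meet only one group.

Suppose that $\sigma$ meets groups $g$ and $g'$, where $g$ beats $g'$. By (c), some $\varphi_i$ takes at most $\beta$ values on $\sigma_{g'}$. Lemma 4.3(1) gives
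$$|\sigma_{g'}|\le\max\{100\mu^8,\ 4D\beta t/L\}<\frac{t}{2D\tau}.$$
If every group met by $\sigma$ is beaten by another such group, then $|\sigma|<t$.

Otherwise, some group $g$ met by $\sigma$ beats all the others that are met. The set $\sigma'=\sigma\setminus\sigma_g$ is nonempty and has fewer than $t/(2D)$ elements. By (c) and (b), $\sigma_g$ lies in a union of gadgets, at most one for each $i$. If some index $i$ is unused, then
$$|\sigma|\le t-1-\beta-N_i+|\sigma'|<t.$$
If all indices are used, then each $\varphi_i$ takes at most $\beta$ values on $\sigma'$. Lemma 4.3(2) gives $|\sigma'|\le\beta$, so $|\sigma|\le t-1$.

*Proof of (H2).* Choose a sheet containing none of the given vertices. It is a disjoint union of $\mu$ stars, and at most $t$ of its blocks lie in a gadget. By (c) and Lemma 4.3(1), each given vertex is non-adjacent to at most $\beta\mu t/L$ of its remaining blocks. The number of common neighbors is therefore at least
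$$\mu t-t-\beta(\beta+1)\mu t/L\ge\nu.$$

*Proof of (H3).* Choose $g$ beating all the groups met by $Y$. For each $i$, choose $x^i\in\mathbb F^\beta$ whose entries include $\varphi_i(Y)$. In $O(g,i,x^i)$, choose an independent set of size $N_i$ that misses $Z$. Together with $Y$, these sets form an independent set of size $t-1-\beta+|Y|$ that misses $Z$.

If $|Y|=\beta$, we are done. Otherwise, enlarge $Y$ within this set to size $\beta$ and repeat the construction. ∎

## 5. The graph and its associated radicals

Define a graph $G_0$ on $B\sqcup\Omega\sqcup\Lambda$ as follows. It has no edges other than those listed.

- On $B$, it is the graph $H$.
- The set $\Omega$ consists of all $\nu$-element subsets of $B$. Each $w\in\Omega$ is adjacent to its $\nu$ elements.
- The set $\Lambda$ is a disjoint union of cliques $\Lambda_\gamma$ of size $\gamma+1$, one for each $\gamma\in\Gamma$ with $1\le\gamma\le\ell$.
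- Assign to each sheet $\kappa$ a transversal $\lambda_\kappa$ of these cliques, using every transversal at least once. Form $\Pi_\kappa\subseteq B$ by choosing one block from each star of $\kappa$. Join every vertex of $\Lambda\setminus\lambda_\kappa$ to every element of $\Pi_\kappa$.

For $\Gamma=\{0\}$, which already disproves the conjecture, $\Lambda$ is empty.

Put $\Pi=\bigcup_\kappa\Pi_\kappa$. Then $|\Pi|\le r$ and $|\Pi_\kappa|\ge\mu$. Together with (H2), this shows that $G_0$ is connected and that each of its vertices has at least $\nu$ neighbors in $B$. Set
$$s_0=|B|-t+1.$$

Fix $a\in\mathbb N^{V(G_0)}$ and an exponent $s=s_0+j\ge1$, where $j\le\ell$ may be negative. For an independent set $\sigma$ of $H$, define $\omega(\sigma)=\omega_\Omega(\sigma)+\omega_\Lambda(\sigma)$, where
$$\omega_\Omega(\sigma)=\sum_{w\in\Omega,\ w\cap\sigma\ne\varnothing}a_w,$$
$$\omega_\Lambda(\sigma)=\min\{a(\Lambda\setminus\psi):\psi\subseteq\Lambda,\ \sigma\cup\psi\text{ independent}\}.$$
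Both functions are non-decreasing in $\sigma$. For a star $A$ of sheet $\kappa$, we have $\omega_\Lambda(A)=a(\Lambda\setminus\lambda_\kappa)$.

Call an independent set $\sigma$ of $H$ *admissible* if
$$a(B\setminus\sigma)+\omega(\sigma)<s.$$
Let $K$ be the complex generated by the sets $B\setminus\sigma$ with $\sigma$ admissible.

**Proposition 5.1.** *Let $T\subseteq B$ with $|T|<\nu$, and put $\Sigma=\operatorname{lk}_KT$. If $\eta(\Sigma)<h$, then $T=\varnothing$, $j\in\Gamma$, and $\Sigma=K(\varnothing,\varnothing)$.*

*Proof.* Put $B'=B\setminus T$. In this proof, admissible sets are always understood to lie in $B'$. Their complements in $B'$ generate $\Sigma$, which is neither void nor a cone.

**Step 1: bounds on the weights.** If $a_b=0$ for some $b\in B'$, then deleting $b$ preserves admissibility, and $b$ is a cone point. Hence $c_b:=a_b-1\ge0$ for all $b\in B'$. Admissibility of $\sigma\subseteq B'$ is equivalent to
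$$\pi(\sigma):=(t-|\sigma|)+c(B'\setminus\sigma)+\omega(\sigma)\le\delta,\qquad\text{where }\delta=j+|T|-a(T)\le\beta.$$
All three summands of $\pi$ are non-negative by (H1). In particular, $\delta\ge0$.

Some collection of at most $h$ admissible sets covers $B'$. Otherwise, the nerve of the generators of $\Sigma$ would contain every index set of size at most $h$, giving $\eta(\Sigma)\ge h$.

Put $W=\{w\in\Omega:a_w>0\}$. Every $w\in W$ meets $B'$, and an admissible set meets at most $\beta$ members of $W$. Therefore $|W|\le\beta h$.

We also have $c(B')\le\delta$. Otherwise, some set of at most $\delta+1$ vertices has $c$-weight greater than $\delta$. By (H2), these vertices have a common neighbor in $B'$, and no admissible set can contain that neighbor. Thus
$$Y:=\{b\in B':c_b>0\}\quad\text{satisfies}\quad|Y|\le\delta\le\beta.$$

**Step 2: replacing independent sets.** Let $\sigma\subseteq B'$ be independent. Let $U\subseteq B'$ miss $\sigma\cap Y$, with $|U|\le h$. Apply (H3) to the independent set $\sigma\cap Y$ and to
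$$Z=\Bigl(T\cup U\cup Y\cup\Pi\cup\bigcup_{w\in W}w\Bigr)\setminus(\sigma\cap Y),$$
which has at most $\nu+h+\beta+r+\nu\beta h\le m$ elements. The value of $\omega$ on a set depends only on its intersection with $\Pi\cup\bigcup_{w\in W}w$. We therefore obtain an independent set $\sigma'\subseteq B'\setminus U$ with
$$|\sigma'|=t-1,\qquad\pi(\sigma')=1+c(Y\setminus\sigma)+\omega(\sigma\cap Y).\tag{1}$$
In particular, $\pi(\sigma')\le\pi(\sigma)$ if $|\sigma|<t$.

Let $\Theta$ be the complex of subsets of $Y$ that miss some admissible set of size less than $t$. It may be void. Let $\Sigma_0$ be generated by the complements in $B'$ of the admissible stars, and put
$$\Sigma_1=\{U\subseteq B':U\cap Y\in\Theta\}.$$
By (H1), $\Sigma_0\subseteq\Sigma\subseteq\Sigma_0\cup\Sigma_1$. By (1), every face of $\Sigma_1$ of size at most $h$ belongs to $\Sigma$. So $\Sigma$ and $\Sigma_0\cup\Sigma_1$ have the same faces of size at most $h$, and
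$$\eta(\Sigma_0\cup\Sigma_1)<h.\tag{2}$$

**Step 3: links in $\Sigma_0$.** We prove the following.

*Claim.* Let $U\subseteq Y$ with $U\notin\Theta$, and suppose that $\operatorname{lk}_{\Sigma_0}U$ is not acyclic. Then $T=U=\varnothing$, and every star $A$ is admissible and satisfies
$$\pi(A)=\delta,\qquad\omega_\Omega(A)=\omega_\Omega(A\cap Y).\tag{3}$$

First let $A$ be any admissible star that misses $U$. Apply (1) to $A$ and $U$. The resulting set is not admissible, since $U\notin\Theta$. Hence
$$\delta\le c(Y\setminus A)+\omega(A\cap Y)\le c(Y\setminus A)+\omega(A)=\pi(A)\le\delta.$$
As $\omega_\Omega$ and $\omega_\Lambda$ are both non-decreasing, $A$ satisfies (3).

Let $J$ be the set of points $v$ such that $A_v$ meets $T\cup U$ or is not admissible. Every block in $T\cup U$ is contained in $J$, and
$$\operatorname{lk}_{\Sigma_0}U=K(T\cup U,J).$$
This complex is neither void nor a cone. So the stars $A_v$ with $v\notin J$ cover $B\setminus(T\cup U)$.

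Every $w\in W$ meets $Y$. Indeed, $w$ has an element outside $T$. That element lies either in $U\subseteq Y$ or in one of the covering stars, and in the latter case (3) shows that $w$ meets $Y$. By Step 1, each $y\in Y$ lies in an admissible set, and so belongs to at most $\beta$ members of $W$. Hence $|W|\le\beta^2$.

Let $J^+$ be the set of points of all the blocks in $T\cup Y\cup\bigcup_{w\in W}w$. Then
$$|J^+|\le10(\nu+\beta+\beta^2\nu)<p.$$
For a point $v\notin J^+$ of sheet $\kappa$, the star $A_v$ misses $T\cup U$, and
$$\pi(A_v)=c(Y)+a(\Lambda\setminus\lambda_\kappa).\tag{4}$$

Each sheet contains a block disjoint from $J^+$, because it has $\mu t$ blocks and fewer than $pt$ of them meet $J^+$. This block is not in $T\cup U$, so it lies in an admissible star $A_v$, necessarily with $v\notin J^+$. By (4), all stars $A_v$ of that sheet with $v\notin J^+$ are admissible.

Thus $J\subseteq J^+$. Proposition 3.2 now forces $J=\varnothing$. Hence $T=U=\varnothing$ and all stars are admissible, which proves the claim.

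**Step 4: $\Theta$ is void.** Suppose not. Then $\Sigma_1$ is a cone, since $B'\neq Y$. Every $U\subseteq Y$ outside $\Theta$ is nonempty, so $\operatorname{lk}_{\Sigma_0}U$ is acyclic by the claim.

For such a $U$, let $C_U$ be the subquotient of $C(\Sigma_0)$ spanned by the faces whose intersection with $Y$ is exactly $U$. Up to a shift, $C(\operatorname{lk}_{\Sigma_0}U)$ has a filtration with factors $C_{U'}$ for $U\subseteq U'\subseteq Y$. None of these sets $U'$ belongs to $\Theta$. By descending induction on $|U|$, every $C_U$ with $U\notin\Theta$ is acyclic.

These complexes $C_U$ are also the factors of a filtration of $C(\Sigma_0\cup\Sigma_1)/C(\Sigma_1)$. Hence $\Sigma_0\cup\Sigma_1$ is acyclic, contradicting (2).

**Step 5: identifying the exponent.** Since $\Theta$ is void, $\Sigma=\Sigma_0$, and the claim applies to $U=\varnothing$. Thus $T=\varnothing$, $\Sigma=K(\varnothing,\varnothing)$, and (3) holds for every star. Moreover, $|Y|\le\delta=j\le\ell$.

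Suppose that $w\in W$. By (3), every star that meets $w$ also meets $Y$. So each of the $\nu$ blocks in $w$ is contained in the union of the blocks in $Y$. This union has at most $10\ell$ points, contradicting $\nu>\binom{10\ell}{10}$. Hence $W=\varnothing$.

Now (3) says that
$$j=c(Y\setminus A)+a(\Lambda\setminus\lambda_\kappa)$$
for every star $A$ of sheet $\kappa$. If $y\in Y$, then a star containing $y$ and a star of the same sheet missing $Y$ give different right-hand sides. Therefore $Y=\varnothing$.

It follows that $a(\Lambda\setminus\lambda)=j$ for every transversal $\lambda$. Thus $a$ has a constant value $a_\gamma$ on each clique $\Lambda_\gamma$, and $j=\sum_\gamma\gamma a_\gamma\in\Gamma$. ∎

## 6. Proof of Theorem 1.1

Keep the notation of Section 5, and put $X=X_{G_0}(a,s)$.

The admissible sets are exactly the sets $F\cap B$, where $F$ is a facet of $X$. One direction is immediate. For the other, extend an admissible $\sigma$ by all $w\in\Omega$ disjoint from $\sigma$, and by an inclusion-maximal set $\psi$ attaining $\omega_\Lambda(\sigma)$. Each $b\in B\setminus\sigma$ belongs to one of the added sets $w$. So the result is a maximal independent set, and it is a facet of $X$.

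Next, facets $F_1,\dots,F_k$ of $X$ have a common vertex if and only if
$$\Bigl|\bigcap_i(B\setminus F_i)\Bigr|\ge\nu.$$
Indeed, a common vertex has at least $\nu$ neighbors in $B$, and all of them lie in this intersection. Conversely, a $\nu$-element subset of the intersection is a vertex of $\Omega$ that belongs to every $F_i$ by maximality.

By Proposition 5.1, $\eta(\operatorname{lk}_KT)\ge h$ whenever $0<|T|<\nu$. The nerve theorem and Lemma 2.2 therefore give
$$\min\{\eta(X),h\}=\min\{\eta(K),h\}.$$
This also holds when both complexes are void. By Propositions 5.1 and 3.2, the common value is $h$ or $e$, and it can equal $e$ only if $j\in\Gamma$.

Conversely, let $j\in\Gamma$ with $j\le\ell$. Take $a$ to be the indicator vector of $B\cup\Lambda_j$, where $\Lambda_0=\varnothing$. Then $\omega(\sigma)\ge j$ for every independent set $\sigma$ of $H$, with equality for stars. By (H1), the admissible sets for $s=s_0+j$ are exactly the stars. Hence $K=K(\varnothing,\varnothing)$ and $\eta(X)=e$.

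Finally, let $G=G_0^{[h]}$. This graph is connected and does not depend on $\Bbbk$. By Lemma 2.1, for $1\le s\le s_0+\ell$ we have $d_G(s)=e$ if $s-s_0\in\Gamma$, and
$$d_G(s)\ge h=\rho r>\rho e$$
otherwise. ∎
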